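\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\R{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\E{{\mathcal E}}
\def\U{{\mathcal U}}
\def\W{{\mathcal W}}
\def\n{{\mathbf n}}
\def\eps{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essosc}{ess\,osc}
\DeclareMathOperator{\dv}{div}

\begin{document}
\noindent
{\Large\bf Exact criteria for the stochastic regularity of distorted Brownian motions}

\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small{\bf Abstract.} For a weight $\psi\ge0$ of locally bounded variation on $\R^d$, we give a necessary and sufficient analytic condition under which the distorted Brownian motion can be started from a given point $x$ as a weak solution to its stochastic differential equation. For Muckenhoupt $A_2$ weights, and for normal reflection in Lipschitz domains, the condition is equivalent to the convergence of a Wiener integral. This replaces the sufficient conditions of Shin and Trutnau by an exact one. We also obtain explicit starting points without any doubling or Poincar\'e assumption. For $d\ge3$ it is enough that $r|D\psi|(B_r(x))/\int_{B_r(x)}\psi$ belongs to $L^{(d-1)/(d-2)}((0,1),dr/r)$. This Dini condition is optimal: for every modulus that violates it there is a weight for which no distorted Brownian motion starts at $x$.}

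\section{Introduction}
Let $d\ge2$ and let $\psi\in BV_{loc}(\R^d)$ be nonnegative and not identically zero. Put $m:=\psi\,dx$ and $E:=\operatorname{supp}m$. The closure of
\begin{equation}\label{form}
\E(f,g)=\frac12\int\nabla f\cdot\nabla g\,dm,\qquad f,g\in C_0^\infty(\R^d),
\end{equation}
is a regular Dirichlet form on $L^2(E,m)$, and its diffusion is the distorted Brownian motion with weight $\psi$. Write $\frac12D\psi=\n\mu$, where $\mu:=\frac12|D\psi|$ and $|\n|=1$. For quasi-every starting point $x$ the diffusion satisfies
\begin{equation}\label{sde}
X_t=x+W_t+\int_0^t\n(X_s)\,dA_s,\qquad t\ge0.
\end{equation}
Here $W$ is a Brownian motion and $A$ is the positive continuous additive functional with Revuz measure $\mu$ (see \cite{Fu}, and \cite{CFW} for reflecting Brownian motion). The absolutely continuous part of $D\psi$ produces the drift $\frac{\nabla\psi}{2\psi}(X_s)\,ds$, and the jumps of $\psi$ produce skew or normal reflection.

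The general theory does not say whether \eqref{sde} holds for a prescribed $x$. Shin and Trutnau \cite{ST} studied this question of stochastic regularity by means of the strict Fukushima decomposition. Their main result \cite[Theorem 3.4]{ST} gives \eqref{sde} for all $x$ when $\psi\in A_2$, provided that a pointwise Hunt process exists and that the local potentials of the drift measures are dominated by continuous functions. They obtain a similar result for normal reflection \cite[Theorem 5.12]{ST}. The method was extended to some $2$-admissible weights and diffusion matrices in \cite{ST2} and is surveyed in \cite{ST3}. For pointwise Skorokhod decompositions see also \cite{BH,FT,BG}. These results give sufficient conditions, and they rest on heat kernel bounds or elliptic regularity near the starting point. Our aim is to find exact conditions and to remove the need for such regularity.

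Section \ref{s2} treats arbitrary weights. Let $u_{\alpha,R}$ be the minimizer over $D(\E)$ of
\begin{equation}\label{var}
\E(f,f)+\alpha\int f^2\,dm+\int_{B_R(x)}(1-f)^2\,d\mu .
\end{equation}
We show in Theorem \ref{general} that a distorted Brownian motion satisfying \eqref{sde} starts at $x$ if and only if $u_{\alpha,1}\to0$, as $\alpha\to\infty$, uniformly on some set that has positive $m$-measure in every neighborhood of $x$. The process is constructed by a compactness argument which uses the equation \eqref{sde} in place of kernel estimates.

In Section \ref{s3} we make the answer explicit for the weights considered in \cite{ST}. Let $\Gamma(x,r)$ be the minimum of \eqref{var} for $\alpha=1$ and $R=r$. If doubling and a Poincar\'e inequality hold near $x$, then by Theorem \ref{wiener} the process started at $x$ satisfies \eqref{sde} if and only if
\begin{equation}\label{W}
\W(x):=\int_0^1\frac{\Gamma(x,r)}{m(B_r(x))}\,r\,dr<\infty .
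\end{equation}
Otherwise its drift has infinite variation on every initial time interval. This contains \cite[Theorem 3.4]{ST}. Example \ref{ex} shows that the potential condition of that theorem is not necessary, and also that it cannot simply be dropped. The quantity $\Gamma$ is a $\mu$-capacity in the sense of Dal Maso and Mosco, and \eqref{W} is a weighted form of their Wiener test for relaxed Dirichlet problems \cite{DM}. For its connection with additive functionals of Brownian motion see \cite{BDM,St1}, and for Wiener criteria in Dirichlet spaces see \cite{BMa} and the references there. Our proof uses potential estimates of the kind introduced in \cite{KM}.

In Section \ref{s4} we assume neither doubling nor a Poincar\'e inequality. The weight may be unbounded, and may vanish on open sets, in every neighborhood of $x$. Put
\begin{equation}\label{epsdef}
\eps(x,r):=\frac{r\,|D\psi|(B_r(x))}{m(B_r(x))}.
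\end{equation}
Theorem \ref{dini} yields a canonical solution to \eqref{sde} from every $x\in E$ with
\begin{equation}\label{D}
\int_0^1\eps(x,r)^{\frac{d-1}{d-2}}\,\frac{dr}r<\infty\quad(d\ge3),
\qquad\quad\lim_{r\to0}\eps(x,r)=0\quad(d=2).
\end{equation}
No Harnack inequality is available here, and we replace it by a decay estimate for the flux through level sets. That estimate combines the truncated energies of the $L^1$-theory of elliptic equations \cite{B6} with Sobolev inequalities on selected spheres and adapted radial cut-off functions, an idea of Bella and Sch\"affner \cite{BS}. Theorem \ref{sharp} shows that for $d\ge3$ the integral condition in \eqref{D} is optimal among bounds on $\eps(x,\cdot)$ by a modulus. It also shows that \eqref{W} is not sufficient for general weights.

As in \cite{ST}, we are concerned with existence and identification. We do not discuss uniqueness among all weak solutions to \eqref{sde}.

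\section{Preliminaries and a criterion for arbitrary weights}\label{s2}
We use the terminology of \cite{FOT} and always take quasi-continuous versions of elements of $D(\E)$. We fix $x\in E$ and write $B_r:=B_r(x)$, $\Gamma(r):=\Gamma(x,r)$ and $\eps(r):=\eps(x,r)$. The exit time from $B_r$ is $\tau_r$. The normalized restriction of $m$ to $B_r$ is $m_r$, and $(u)_r:=\int u\,dm_r$. By $S_\alpha$ we denote an exponential time of rate $\alpha$ that is independent of everything else. The positive constants $c,C$ may change from line to line.

To avoid life times we assume throughout that $\E$ is conservative. This is true if $\psi\in A_2$ (see \cite[Section 3]{ST}) or if $\psi$ has compact support, so it can always be arranged by changing $\psi$ far from $x$.

\subsection{Distorted Brownian motion started at a point}
The first lemma is essentially contained in \cite{Fu}.

\begin{lemma}\label{basic}
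The form \eqref{form} is closable, $\mu$ charges no set of zero capacity, and \eqref{sde} holds for quasi-every starting point. For bounded $f\in D(\E)$,
\begin{equation}\label{prod}
D(f\psi)=\nabla f\,m+f\,D\psi .
\end{equation}
\end{lemma}
\begin{proof}
Let $f_n\to0$ and $\nabla f_n\to V$ in $L^2(m)$. Along a subsequence this convergence also holds on almost every line parallel to the $j$-th axis. On almost every such line $\psi$ has locally bounded variation, so it is bounded away from zero near almost every point where it is positive. Hence $V_j=0$ $m$-a.e., which proves closability.

Let $K\subset E$ be compact with zero capacity. By \cite[Lemma 2.2.7]{FOT} there are $f_n\in C_0^\infty(\R^d)$ with $0\le f_n\le1$, $f_n=1$ on $K$, supports shrinking to $K$, and $\E_1(f_n,f_n)\to0$. For smooth $\varphi$ we get $\int_K\varphi\,dD\psi=-\lim_n\int\nabla(\varphi f_n)\,dm=0$. Thus $\mu(K)=0$.

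The coordinate functions $y_j$ satisfy $\E(y_j,g)=-\int g\,\n_j\,d\mu$ for $g\in C_0^\infty(\R^d)$, and their mutual energy measures are $\delta_{ij}m$. So \eqref{sde} is their Fukushima decomposition \cite[Section 5.5]{FOT}. Finally, a bounded $f\in D(\E)$ is the limit, in $D(\E)$ and q.e., of a uniformly bounded sequence in $C_0^\infty(\R^d)$. This gives \eqref{prod}.
\end{proof}

We realize the diffusion $(\P_y)_{y\in E}$ on $\Omega:=C([0,\infty),E)$. The points of a suitable Borel properly exceptional set are made into traps, with $A\equiv0$ there. The transition function and the resolvent are denoted by $P_t$ and $R_\alpha$. Since $x$ may be exceptional, $\P_x$ itself carries no information, and we use the following notion.

\begin{definition}
A probability measure $\Q$ on $\Omega$ is a \emph{distorted Brownian motion started at $x$} if $\Q(X_0=x)=1$ and, for every $t>0$, the law $Q_t$ of $X_t$ is absolutely continuous with respect to $m$ and $X_{t+\cdot}$ has law $\P_{Q_t}$.
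\end{definition}

Under such a $\Q$, the additive functionals of the shifted paths define a random measure $dA$ on $(0,\infty)$ that is finite on compact subsets. The processes $X_t-X_s-\int_s^t\n(X)\,dA$, $t\ge s$, are consistent Brownian increments for $s>0$. Letting $s\downarrow0$, we obtain a Brownian motion $W$ with
\[
X_t=x+W_t+\lim_{s\downarrow0}\int_s^t\n(X_r)\,dA_r .
\]
The last term has variation $A(s,t]$ on $[s,t]$. By uniqueness of the semimartingale decomposition on these intervals, $X$ is a $\Q$-semimartingale if and only if $A(0,1]<\infty$ $\Q$-a.s. In that case we say that $\Q$ \emph{satisfies} \eqref{sde}. We call $x$ \emph{stochastically regular} if some distorted Brownian motion started at $x$ satisfies \eqref{sde}.

\begin{lemma}\label{pot}
Let $A^R_t:=\int_0^t1_{B_R}(X_s)\,dA_s$. The minimizer of \eqref{var} is
\begin{equation}\label{FK}
u_{\alpha,R}(y)=\EE_y\big[1-\exp(-A^R_{S_\alpha})\big].
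\end{equation}
It is the $\alpha$-potential of $\nu_{\alpha,R}:=(1-u_{\alpha,R})1_{B_R}\mu$. Moreover, $\nu_{1,R}(B_r)\le4\Gamma(r)$ for all $r,R>0$, and $\int u_{1,R}\,dm\to0$ as $R\to0$.
\end{lemma}
\begin{proof}
Define $u$ by \eqref{FK} and put $\nu:=(1-u)1_{B_R}\mu$. The identity $1-e^{-A^R_t}=\int_0^te^{-(A^R_t-A^R_s)}dA^R_s$ and the Markov property give
\[
u=\EE_\cdot\int_0^\infty e^{-\alpha s}(1-u)(X_s)\,dA^R_s .
\]
So the finite smooth measure $\nu$ has the bounded potential $u$. Hence $u\in D(\E)$ and $\E_\alpha(u,\varphi)=\int\varphi\,d\nu$ for $\varphi\in D(\E)$. This is the Euler equation of the strictly convex functional \eqref{var}.

Let $\alpha=1$ and let $f\in D(\E)$ be bounded. Completing the square, we find
\[
\frac12\int f^2\,d\nu\le\E_1\Big(u,\frac{f^2}{1+u}\Big)\le\E_1(f,f).
\]
Since $1\le2f^2+2(1-f)^2$ and $\nu\le\mu$, the choice $f=u_{1,r}$ gives $\nu(B_r)\le4\Gamma(r)$. Finally, $\int u\,dm\le\mu(B_R)\to\mu(\{x\})=0$, because $D\psi$ has no atoms when $d\ge2$.
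\end{proof}

The approximation used for \eqref{prod} shows that $\Gamma(r)$ can also be computed as an infimum over $C_0^\infty(\R^d)$.

\subsection{The compactness method}
\begin{prop}\label{compact}
Let $\pi_n\ll m$ be probability measures whose supports shrink to $x$, and suppose that
\begin{equation}\label{hyp}
\lim_{\alpha\to\infty}\limsup_{n\to\infty}\int u_{\alpha,1}\,d\pi_n=0 .
\end{equation}
Then $(\P_{\pi_n})$ is tight, and each limit point is a distorted Brownian motion started at $x$ that satisfies \eqref{sde}.
\end{prop}
\begin{proof}
We may assume that all $\pi_n$ are carried by $B_{1/2}$. Since $u_{\alpha,1}\downarrow0$ as $\alpha\uparrow\infty$, the upper limit in \eqref{hyp} can be replaced by a supremum. For $t\le\tau_1$ we have $|X_t-X_0|\le|W_t|+A^1_t$ and $A_t=A_t^1$. Therefore, as $\alpha\to\infty$,
\begin{equation}\label{small}
A_{S_\alpha}+\sup_{t\le S_\alpha}|X_t-X_0|\to0\quad\text{in $\P_{\pi_n}$-probability, uniformly in }n.
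\end{equation}

\emph{Step 1.} Let $\pi_n^\beta\ll m$ be the law of $X_{S_\beta}$ under $\P_{\pi_n}$. We claim that $(\pi_n^\beta)_n$ is relatively compact in total variation for each $\beta>0$. For fixed $\alpha$ consider the sub-probability measures
\[
\lambda_n^\alpha:=\EE_{\pi_n}\big[e^{-A_{S_\alpha}};X_{S_\alpha}\in\cdot\,\big],\qquad
\chi_n:=\EE_{\pi_n}\int_0^\infty e^{-\alpha t-A_t}1_{\{X_t\in\cdot\}}\,dA_t .
\]
It\^o's formula for $e^{-\alpha t-A_t}\varphi(X_t)$ gives, in the sense of tempered distributions,
\[
\Big(1-\frac1{2\alpha}\Delta\Big)\lambda_n^\alpha=\pi_n-\chi_n-\dv(\n\chi_n).
\]
The fundamental solution of this operator and its gradient are integrable. So the $\lambda_n^\alpha$ have Lebesgue densities with a common $L^1$-modulus of continuity. By the Kolmogorov--Riesz theorem, $(1_{B_1}\lambda_n^\alpha)_n$ is relatively compact in total variation.

By \eqref{small}, $\sup_n\|\pi_n^\alpha-1_{B_1}\lambda_n^\alpha\|_{TV}\to0$ as $\alpha\to\infty$. The Markov kernel $\beta R_\beta$ maps $\pi_n^\alpha$ to the law of $X_{S_\alpha+S_\beta}$. Also, the law of $S_\alpha+S_\beta$ tends to that of $S_\beta$ in total variation. Thus $(\pi_n^\beta)_n$ is uniformly approximated by relatively compact families, and the claim follows.

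\emph{Step 2.} By Step 1 the laws $\P_{\pi_n^\beta}$ of $X_{S_\beta+\cdot}$ are tight for each $\beta$. The modulus of continuity of $X$ is at most that of $X_{S_\beta+\cdot}$ plus $2\sup_{t\le S_\beta}|X_t-X_0|$. Hence $(\P_{\pi_n})$ is tight by \eqref{small}.

Let $\P_{\pi_n}\to\Q$ along a subsequence. Then $\Q(X_0=x)=1$, and by Step 1
\[
\pi_n^\beta\to\pi^\beta:=\int_0^\infty\beta e^{-\beta t}Q_t\,dt\quad\text{in total variation}.
\]
In particular $\pi^\beta\ll m$. For $F\in C_b(\Omega)$ we can pass to the limit in the Markov property and obtain
\[
\int_0^\infty e^{-\beta t}\,\EE_\Q[F(X_{t+\cdot})]\,dt=\int_0^\infty e^{-\beta t}\,\EE_{Q_t}[F]\,dt,\qquad\beta>0 .
\]
Using a countable determining family of functions $F$, we see that $X_{t+\cdot}$ has law $\P_{Q_t}$ for a.e. $t$. By the Markov property of $(\P_y)$ this extends to all $t>0$.

A Borel properly exceptional set is $m$-null, so it is $Q_t$-null for a.e. $t$. Its complement is invariant, so it is $Q_t$-null for all $t>0$. Thus $Q_t$ charges no set of zero capacity. If $m(B)=0$, then $P_{t/2}1_B=0$ q.e. by \cite[Theorem 4.2.3]{FOT}, and hence $Q_t(B)=\int P_{t/2}1_B\,dQ_{t/2}=0$. So $\Q$ is a distorted Brownian motion started at $x$.

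\emph{Step 3.} Let $u:=u_{\alpha,1}$. On $\{A(0,1]=\infty\}$ we have $A^1(s,s+S_\alpha]\to\infty$ as $s\downarrow0$. Fatou's lemma gives
\[
\Q\big(A(0,1]=\infty\big)\le\liminf_{s\to0}\int u\,dQ_s\le\liminf_{\beta\to\infty}\int u\,d\pi^\beta .
\]
As $u$ is $\alpha$-excessive, for $\beta>\alpha$ we have
\[
\int u\,d\pi^\beta=\lim_n\int\beta R_\beta u\,d\pi_n\le\frac{\beta}{\beta-\alpha}\limsup_n\int u\,d\pi_n .
\]
Let $\beta\to\infty$, then $\alpha\to\infty$, and use \eqref{hyp}.
\end{proof}

\begin{thm}\label{general}
The point $x$ is stochastically regular if and only if there is a Borel set $F$ such that $m(F\cap B_r)>0$ for all $r>0$ and
\[
\lim_{\alpha\to\infty}\|u_{\alpha,1}\|_{L^\infty(F,m)}=0 .
\]
\end{thm}
\begin{proof}
If $F$ exists, apply Proposition \ref{compact} to the normalized restrictions of $m$ to $F\cap B_{1/n}$.

Conversely, let $\Q$ satisfy \eqref{sde}. Then $t\mapsto A(0,t]$ is finite and continuous, so
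\[
\sup_{0<s\le1}\int u_{\alpha,1}\,dQ_s\le\EE_\Q\Big[1\wedge\sup_{0<s\le1}A(s,s+S_\alpha]\Big]\to0\qquad(\alpha\to\infty).
\]
Choose $\alpha_j\uparrow\infty$ for which the left side is at most $8^{-j}$, and put $F:=\bigcap_{j\ge1}\{u_{\alpha_j,1}\le2^{-j}\}$. Since $u_{\alpha,1}$ decreases in $\alpha$, it tends to zero uniformly on $F$. Chebyshev's inequality gives $Q_s(F)\ge2/3$ for $0<s\le1$. As $Q_s\ll m$ and $Q_s(B_r)\to1$ for $s\to0$, we get $m(F\cap B_r)>0$.
\end{proof}

\subsection{Convergence of averages}
Let $R\le1$ and let $N:(0,R]\to[0,\infty)$ be nondecreasing. We denote by $\U(N,R)$ the set of all $u\in D(\E)$ with $|u|\le1$ such that
\begin{equation}\label{source}
\Big|\int\nabla u\cdot\nabla\varphi\,dm\Big|\le N(r)\,\|\varphi\|_\infty
\end{equation}
whenever $r\le R$ and $\varphi\in D(\E)$ is bounded and vanishes q.e. outside $B_r$. Both of our explicit criteria will be derived from the following condition.

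\medskip
{\bf(P)} If $\int_0^R\frac{N(r)}{m(B_r)}\,r\,dr<\infty$, then $(u)_r$ converges as $r\to0$, uniformly in $u\in\U(N,R)$.

\begin{prop}\label{PW}
Suppose {\bf(P)} and $\W(x)<\infty$. Then $\P_{m_r}$ converges weakly, as $r\to0$, to a distorted Brownian motion started at $x$ that satisfies \eqref{sde}.
\end{prop}
\begin{proof}
Let $\alpha\ge1$, $R\le1$ and $h_{\alpha,R}:=\EE_\cdot[e^{-\tau_R}u_{\alpha,1}(X_{\tau_R})]$. Split $A^1_{S_\alpha}$ at time $\tau_R$. Subadditivity of $a\mapsto1-e^{-a}$ and the strong Markov property give
\[
u_{\alpha,1}\le u_{1,R}+h_{\alpha,R}.
\]
Put $M(r):=2m(B_r)$. By Lemma \ref{pot}, all $u_{1,R}$ belong to $\U(8\Gamma+M,1)$, and $(u_{1,R})_r\to0$ as $R\to0$ for fixed $r$. By \cite[Theorem 4.3.1]{FOT}, $h_{\alpha,R}$ lies in $D(\E)$ and is $\E_1$-orthogonal to the functions vanishing q.e. outside $B_R$. So $h_{\alpha,R}\in\U(M,R)$. Also $(h_{\alpha,R})_r\to0$ as $\alpha\to\infty$ for fixed $r$ and $R$. The uniformity in {\bf(P)} lets us interchange limits:
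\[
\lim_{R\to0}\lim_{r\to0}(u_{1,R})_r=0,\qquad\lim_{\alpha\to\infty}\lim_{r\to0}(h_{\alpha,R})_r=0 .
\]
Hence Proposition \ref{compact} applies to $\pi_n=m_{r_n}$ for every sequence $r_n\to0$.

For $g\in C_0^\infty(\R^d)$ with $|g|\le1$ we have $\beta R_\beta g\in\U(2\beta M,1)$. So $(R_\beta g)_r$ converges, and all limit points $\Q$ have the same Laplace transforms $\int_0^\infty e^{-\beta t}Q_t\,dt$. These determine $(Q_t)_{t>0}$, and therefore $\Q$.
\end{proof}

\section{Muckenhoupt weights and normal reflection}\label{s3}
We call a locally integrable weight $w\ge0$ \emph{admissible} if its form \eqref{form} is closable and if, on all balls centered in $\operatorname{supp}(w\,dx)$, the measure $w\,dx$ is doubling and
\[
\inf_{a\in\R}\int_{B_r(y)}|f-a|^2\,w\,dx\le Cr^2\int_{B_{\Lambda r}(y)}|\nabla f|^2\,w\,dx,\qquad f\in C_0^\infty(\R^d),
\]
with fixed $C,\Lambda\ge1$. Examples are $A_2$ weights \cite{FKS}, more generally $2$-admissible weights, and indicator functions of bounded Lipschitz domains. The class is stable under multiplication by functions that lie between two positive constants. In this section we assume

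\medskip
{\bf(A)} $\psi$ coincides a.e. with an admissible weight in a neighborhood of $x$.

\medskip
For an admissible weight the intrinsic metric is comparable to the Euclidean one. Hence the local maximum principle, the H\"older estimate and the two-sided Gaussian bounds of \cite{BM,St2,St3} are available. We use them through the following standard consequences, which involve only the part of $\E$ on a small ball. There are $r_0,t_0,\gamma>0$ and $\theta_0\in(0,1/2)$ such that for $r\le r_0$:
\begin{itemize}
\item[(a)] $m(B_{2r})\le Cm(B_r)$, the Poincar\'e inequality on $B_r$ holds for $f\in D(\E)$, and $\EE_y\tau_r\le Cr^2$ for $m$-a.e. $y$.
\item[(b)] If $h\ge0$ is bounded and $\E$-subharmonic in $B_r$, then $\esssup_{B_{\theta_0r}}h\le C(h)_r$. If $h$ is bounded and $\E$-harmonic in $B_r$, then $\essosc_{B_{\theta r}}h\le C\theta^\gamma(|h|)_r$ for $\theta\le\theta_0$.
\item[(c)] The part of $\E$ on $B_{r_0}$ has a continuous heat kernel $p^0_t$, and $p^0_t(y,z)\ge c/m(B_{\sqrt t})$ for $y,z\in E\cap B_{\sqrt t}$ and $t\le t_0$.
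\end{itemize}

\subsection{The Wiener criterion}
\begin{lemma}\label{adm}
Suppose {\bf(A)}. Then:
\begin{itemize}
\item[(i)] Condition {\bf(P)} holds.
\item[(ii)] If $\lambda$ is a measure of finite energy integral whose $1$-potential $U_1\lambda$ is essentially bounded near $x$, then $\int_0^1\frac{\lambda(B_r)}{m(B_r)}\,r\,dr<\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $u\in\U(N,R)$ and $r\le r_0\wedge R$. Write $u=h+z$, where $h$ is harmonic in $B_r$ and $z$ vanishes q.e. outside $B_r$. Let $\varphi$ be the Green potential of $\operatorname{sign}z$ in $B_r$. Then $|\varphi|\le Cr^2$ by (a), so
\[
\int|z|\,dm=\E(z,\varphi)=\E(u,\varphi)\le Cr^2N(r).
\]
Put $O(r):=(|u-(u)_r|)_r$. Applying (b) to $h-(u)_r$ and fixing a small $\theta$, we obtain
\[
O(\theta r)\le\tfrac12O(r)+Cr^2N(r)/m(B_r).
\]
Let $r_k:=\theta^k(r_0\wedge R)$, $k\ge1$. By doubling and the monotonicity of $N$, the numbers $r_k^2N(r_k)/m(B_{r_k})$ are summable. Since $O\le2$, the sequence $O(r_k)$ has a summable majorant independent of $u$. For $r_{k+1}\le r\le r_k$ we have $|(u)_r-(u)_{r_k}|\le C\,O(r_k)$, and {\bf(P)} follows.

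(ii) By (c), for small $s$ and $m$-a.e. $y\in B_s$,
\[
U_1\lambda(y)\ge\int_{s^2}^{t_0}e^{-t}\int p^0_t(y,z)\,\lambda(dz)\,dt\ge c\int_{s^2}^{t_0}\frac{\lambda(B_{\sqrt t})}{m(B_{\sqrt t})}\,dt .
\]
Let $s\to0$.
\end{proof}

\begin{thm}\label{wiener}
Suppose {\bf(A)}. Then there is at most one distorted Brownian motion $\Q$ started at $x$, and $x$ is stochastically regular if and only if $\W(x)<\infty$. If $\W(x)=\infty$, then under any such $\Q$ we have $A(0,t]=\infty$ for all $t>0$, almost surely.
\end{thm}
\begin{proof}
Let $g\in C_0^\infty(\R^d)$. By (a), $R_\beta g$ differs on $B_r$ from a harmonic function by at most $Cr^2\|g\|_\infty$. By (b) it therefore has an essential limit at $x$. For any $\Q$, this limit equals
\[
\lim_{s\to0}\int R_\beta g\,dQ_s=\int_0^\infty e^{-\beta t}\int g\,dQ_t\,dt .
\]
This proves uniqueness. If $\W(x)<\infty$, then $x$ is stochastically regular by Lemma \ref{adm}(i) and Proposition \ref{PW}.

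It remains to show that $\Q(A(0,1]<\infty)>0$ implies $\W(x)<\infty$. Put $u:=u_{1,1}$ and $v:=1-u$. For $0<s\le1$,
\[
\int v\,dQ_s\ge\EE_\Q\big[e^{-A(0,1+S_1]}\big]=:c_1>0 .
\]
Hence $\esssup_{B_r}v\ge c_1$ for all $r>0$. We have $\E(v,\varphi)\le\int\varphi\,dm$ for compactly supported $\varphi\ge0$, so $(v-\EE_\cdot\tau_r)^+$ is subharmonic in $B_r$. By (a) and (b), $c_1\le C(v)_r+Cr^2$. Thus $(v)_r\ge c$ for all small $r$.

Test the equation for $u$ with $v\varphi$, where $\varphi\in C_0^\infty(\R^d)$. The chain rule gives
\[
\E_1(2u-u^2,\varphi)=\int\varphi\,d\lambda,\qquad\lambda:=2v^21_{B_1}\mu+(|\nabla u|^2+u^2)\,m .
\]
So $U_1\lambda=2u-u^2\le1$, and Lemma \ref{adm}(ii) applies to $\lambda$. Choose $\zeta\in C_0^\infty(B_{2r})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_r$ and $|\nabla\zeta|\le2/r$. Put $f:=\zeta\,(1-v/(v)_{2r})$. On $B_r$ we have $1-f=v/(v)_{2r}$. For small $r$ the Poincar\'e inequality yields
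\[
\Gamma(r)\le\E_1(f,f)+\int_{B_r}(1-f)^2\,d\mu\le C\int_{B_{2\Lambda r}}|\nabla u|^2\,dm+C\int_{B_r}v^2\,d\mu\le C\lambda(B_{2\Lambda r}).
\]
By doubling, $\W(x)<\infty$.
\end{proof}

\begin{remark}\label{compare}
(i) Let $\psi\in A_2$ and let $p_t$ be the continuous heat kernel. The Gaussian upper bound and doubling give, for $t\le\delta^2$,
\[
\int_{\R^d\setminus B_\delta}p_t(x,y)\,m(dy)\le C\sum_{j\ge0}(2^j\delta/\sqrt t)^{C}e^{-c4^j\delta^2/t},
\]
which tends to zero as $t\to0$. By \cite[Lemma 2.3 and Proposition 3.3]{ST}, this standard estimate shows that the Hunt process assumed in condition $(\gamma)$ of \cite{ST} always exists. Its law from $x$ is the measure $\Q$ of Theorem \ref{wiener}. Therefore \emph{that process satisfies \eqref{sde} from every starting point if and only if $\W$ is finite everywhere}.

(ii) Taking $f=0$ in \eqref{var} gives $\Gamma(r)\le\mu(B_r)$. Thus
\begin{equation}\label{easy}
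\W(x)\le\frac12\int_0^1\eps(x,r)\,dr .
\end{equation}
Conditions (IBP) and $(\delta)$ of \cite[Theorem 3.4]{ST} imply that $\psi\in BV_{loc}$ and that $U_1(1_{B_1}\mu)$ is locally bounded. By Lemma \ref{adm}(ii) the right side of \eqref{easy} is then finite for every $x$, so that theorem follows.
\end{remark}

\subsection{Examples}
\begin{example}\label{ex}
Let $d\ge3$. The two weights below belong to $H^{1,1}_{loc}(\R^d)$, take values in $[1,3]$, and are smooth away from $x=0$. Both satisfy $\mu(B_r)\asymp r^{d-2}$ for small $r$, so their drift potentials are unbounded near $0$.

(i) Let $\psi(y)=2+\sin(1/|y|)$. On a subset $F_r\subset B_r$ of volume at least $cr^d$ we have $|\nabla\psi|\ge cr^{-2}$. By Hardy's inequality, for all $f\in C_0^\infty(\R^d)$,
\[
cr^{d-2}\le r^{-2}\int_{F_r}\big(f^2+(1-f)^2\big)\,dy\le C\E(f,f)+C\int_{B_r}(1-f)^2\,d\mu .
\]
Hence $\W(0)=\infty$, and the process started at $0$ is not a semimartingale.

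(ii) Let $0\le\zeta\le1$ be a nonzero smooth function supported in the unit ball, and let
\[
\psi(y)=2+\sum_{k\ge3}\zeta\big(4^k(y-2^{-k}e_1)\big)\sin\big(2^{k(d+2)}y_1\big).
\]
The $k$-th term has total variation comparable to $2^{-k(d-2)}$, while its support has capacity at most $C4^{-k(d-2)}$. Choosing $f=1$ on the supports that meet $B_r$, we get $\Gamma(r)\le Cr^{2(d-2)}$. Hence $\W(0)<\infty$, and \eqref{sde} holds from every point of $\R^d$.
\end{example}

\begin{example}
Let $G$ be a bounded Lipschitz domain and $0\le\rho\in H^{1,1}(G)\cap C(\overline G)$. Then $\psi=\rho1_G$ satisfies {\bf(A)} at every $x\in\overline G$ with $\rho(x)>0$. Here \eqref{sde} is the Skorokhod equation of \cite[Theorem 5.12]{ST}, and it holds from such an $x$ exactly when $\W(x)<\infty$. The boundary contributes $O(r^{d-1})$ to $\mu(B_r)$, so by \eqref{easy} it is enough that
\[
\int_0^1r^{1-d}\int_{G\cap B_r(x)}|\nabla\rho|\,dy\,dr<\infty .
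\]
The absolute continuity and exhaustion assumptions $(\theta)$ and $(\iota)$ of \cite{ST} are not needed.
\end{example}

\section{Weights without doubling or Poincar\'e inequality}\label{s4}
We return to an arbitrary nonnegative $\psi\in BV_{loc}(\R^d)$ and take $x=0\in E$. Put
\[
p:=\frac{d-1}{d-2},\quad\eps_*:=\eps^p\quad\text{if }d\ge3,\qquad\qquad p:=2,\quad\eps_*:=0\quad\text{if }d=2 .
\]
In both cases $1<p\le2$. Let $\kappa:=(p-1)/2$. Level sets of functions in $D(\E)$ are regarded as subsets of $\{\psi>0\}$. We use the chain rule for piecewise $C^1$ functions and the fact that $\nabla u=0$ $m$-a.e. on each set $\{u=a\}$.

\subsection{A Dini condition}
Let $\bar\psi_r:=m(B_r)/|B_r|$. The Euclidean Poincar\'e inequality for $BV$ functions gives
\begin{equation}\label{flat}
\int_{B_r}|\psi-\bar\psi_r|\,dy\le C\eps(r)\,m(B_r).
\end{equation}
For bounded $u\in D(\E)$ let $\hat u(r)$ be a median of $u$ with respect to $m_r$. We define the normalized maximal flux through the level sets of $u$ by
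\[
\Phi(r):=\frac{r^2}{m(B_r)}\,\sup_{a<b}\ \frac1{b-a}\int_{B_r\cap\{a<u<b\}}|\nabla u|^2\,dm .
\]
This quantity is homogeneous of degree one in $u$ and is unchanged when a constant is added to $u$. Both $\Phi$ and $\eps$ are invariant under dilations and under multiplication of $\psi$ by a constant.

\begin{lemma}\label{level}
For $s>0$, with $C=C(d)$,
\[
m_r\big(|u-\hat u(r)|>s\big)\le C\big((\Phi(r)/s)^{1/2}+\eps(r)\big).
\]
\end{lemma}
\begin{proof}
We may assume that $r=1$, $\bar\psi_1=1$, $\hat u(1)=0$ and that $\eps(1)$ is small. Put $w:=\psi\min\{u^+/s,1\}$. By \eqref{prod} and the Cauchy--Schwarz inequality, $|Dw|(B_1)\le C((\Phi(1)/s)^{1/2}+\eps(1))$. The function $w$ vanishes on a subset of $B_1$ of $m$-measure at least $|B_1|/2$. By \eqref{flat} this set has volume at least $|B_1|/4$. Hence $\int_{B_1}w\,dy\le C|Dw|(B_1)$. The same argument applies to $-u$.
\end{proof}

Suppose that $u$ satisfies \eqref{source}. Let $T:\R\to[-1,1]$ be nondecreasing and piecewise linear, and let $\zeta:\R^d\to[0,1]$ be Lipschitz and zero outside $B_r$. Testing with $\zeta T(u)$ gives
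\begin{equation}\label{flux}
\int\zeta\,T'(u)|\nabla u|^2\,dm\le-\int T(u)\nabla u\cdot\nabla\zeta\,dm+N(r).
\end{equation}
The next lemma is the main estimate of this section.

\begin{lemma}\label{decay}
There are $\theta\in(0,1/16)$, $\eta>0$ and $C$, depending only on $d$, with the following property. If $u\in\U(N,R)$, $r\le R$ and $\eps(r)\le\eta$, then
\[
\Phi(\theta r)\le\frac12\Phi(r)+C\eps_*(r)+C\,\frac{r^2N(r)}{m(B_r)} .
\]
\end{lemma}
\begin{proof}
We may assume $\Phi(r)<\infty$. Rescale so that $r=1$ and $\bar\psi_1=1$, and write $\eps=\eps(1)$, $\eps_*=\eps_*(1)$. Subtract $\hat u(1)$ from $u$ and divide by any number larger than $\Phi(1)+\eta^{-1}(2\eps_*+N(1))$. It then suffices to prove $\Phi(\theta)\le1/2$ under the assumptions
\[
\hat u(1)=0,\qquad\Phi(1)\le1,\qquad\eps\le\eta,\qquad N(1)\le\eta,\qquad\eps_*\|u\|_\infty\le\eta .
\]
Note that $\|u\|_\infty$ may now be large. In this proof $C$ depends only on $d$, and $s,t$ range over $\{1,2,4,\dots\}$.

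\emph{Step 1: good spheres.} Put $f_s:=\min\{(|u|-s)^+/s,1\}$ and
\[
V_\rho(s):=\int_{\partial B_\rho\cap\{|u|>s\}}\psi\,d\mathcal H^{d-1},\qquad
e_\rho(s):=\int_{\partial B_\rho}|\nabla f_s|^2\,\psi\,d\mathcal H^{d-1}.
\]
Since $\Phi(1)\le1$,
\begin{equation}\label{es}
\int_0^1e_\rho(s)\,d\rho\le C/s,\qquad\text{and so}\qquad\int_0^1\sum_ss^{1-\kappa}e_\rho(s)\,d\rho\le C .
\end{equation}
Let $s_0$ be a power of two. By \eqref{flat}, \eqref{es}, Lemma \ref{level} and Chebyshev's inequality, there is a set $I\subset(1/4,3/4)$ of measure at least $3/8$ such that for $\rho\in I$
\begin{gather*}
\frac d{d\rho}|D\psi|(B_\rho)+\|\psi-1\|_{L^1(\partial B_\rho)}\le C\eps,\\
e_\rho(s)\le Cs^{\kappa-1}\ \text{ for all }s,\qquad V_\rho(s_0)\le C(s_0^{-1/2}+\eps).
\end{gather*}
We fix $s_0=s_0(d)$ large and take $\eta$ small, so that $\{|u|>s_0\}$ covers at most half of each of these spheres.

If $w\in BV(B_1)$, then for a.e. $\rho$ the restriction of $w$ to $\partial B_\rho$ has total variation at most $\frac d{d\rho}|Dw|(B_\rho)$. This follows by mollification, Fatou's lemma and differentiation in $\rho$. We apply it to $\psi$ and, using \eqref{prod}, to $\psi f_s$. For $s\ge s_0$ the latter function vanishes on half of the sphere. After removing a null set from $I$, the Sobolev inequality on spheres gives
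\begin{equation}\label{sphere}
\|\psi-1\|_{L^p(\partial B_\rho)}\le C\eps,\qquad
\|\psi f_s\|_{L^p(\partial B_\rho)}\le C\eps+C\big(V_\rho(s)\,s^{\kappa-1}\big)^{1/2}
\end{equation}
for $\rho\in I$ and $s\ge s_0$. We claim that
\begin{equation}\label{V}
V_\rho(s)\le C(\eps_*+s^{-p})\qquad\text{for all $\rho\in I$ and all }s .
\end{equation}
Since $V_\rho\le C$, only large $s$ matter. If $d=2$, then \eqref{sphere} holds with $L^\infty$-norms. For large $s$ we get $\psi f_s<1/2<\psi$ a.e. on $\partial B_\rho$, and hence $V_\rho(2s)=0$.

Let $d\ge3$. The pointwise inequality $\psi\le C(\psi^p+|\psi-1|^p)$ and \eqref{sphere} give
\[
V_\rho(2s)\le C\eps^p+C\big(V_\rho(s)\,s^{\kappa-1}\big)^{p/2}.
\]
Put $K(s):=\max\{1,V_\rho(s)/(\eps^p+s^{-p})\}$. As $p\le2$, we have $K(s)^{p/2}\le K(s)$ and $(\eps^p+s^{-p})^{p/2-1}\le s^{p(1-p/2)}$. Since $p(1-p/2)+(\kappa-1)p/2=-p\kappa/2$, it follows that
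\[
K(2s)\le C+Cs^{-p\kappa/2}K(s).
\]
So $K$ is bounded by a dimensional constant, and \eqref{V} is proved.

Let $Z:=\{y:|y|\in I\}$. We sum over the levels $s\le\|u\|_\infty$, using \eqref{V}, the first bound in \eqref{es} and $\eps_*\|u\|_\infty\le\eta$. This gives
\begin{equation}\label{L1}
\int_Z|u|\,dm\le C
\end{equation}
and
\begin{equation}\label{tail}
\int_{Z\cap\{|u|>t\}}|\nabla u|\,dm\le C\sum_{t\le s\le\|u\|_\infty}s^{1/2}(\eps_*+s^{-p})^{1/2}\le C(\eta^{1/2}+t^{-\kappa}).
\end{equation}

\emph{Step 2: high levels.} Put $\delta:=t^{-\kappa}+t\eta^{1/2}$. The parameters $t$ and $\eta$ will be chosen at the end, with $\delta\le1$. The radial function
\[
\zeta(y):=\frac{|I\cap(\max\{|y|,1/2\},1)|}{|I\cap(1/2,1)|}
\]
equals $1$ on $B_{1/2}$, vanishes outside $B_{3/4}$, and satisfies $|\nabla\zeta|\le8\cdot1_Z$ a.e. By \eqref{flux} and \eqref{tail},
\begin{equation}\label{high}
\int_{B_{1/2}}T'(u)|\nabla u|^2\,dm\le C\delta
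\end{equation}
for every $T$ as in \eqref{flux} that vanishes on $[-t,t]$. In particular, if $(a,b)$ is disjoint from $[-t,t]$, then
\begin{equation}\label{high2}
\frac1{b-a}\int_{B_{1/2}\cap\{a<u<b\}}|\nabla u|^2\,dm\le C\delta .
\end{equation}

Let $T_0(a):=\operatorname{sign}(a)\min\{(|a|-t)^+/t,1\}$ and $v:=\int_0^u(1-|T_0(a)|)\,da$. Then $|v|\le\min\{|u|,2t\}$, and $v=u$ on $\{|u|\le t\}$. Test \eqref{source} with $(1-|T_0(u)|)\varphi$ and use \eqref{high}. We obtain
\begin{equation}\label{veq}
\Big|\int\nabla v\cdot\nabla\varphi\,dm\Big|\le C\delta\|\varphi\|_\infty
\end{equation}
for all bounded $\varphi\in D(\E)$ with compact support in $B_{1/2}$.

\emph{Step 3: harmonic approximation.} By \eqref{veq}, \eqref{prod} and $t\eps\le\delta$,
\[
\Big|\int\psi v\,\Delta\varphi\,dy\Big|\le C\delta\big(\|\varphi\|_\infty+\|\nabla\varphi\|_\infty\big),\qquad\varphi\in C_0^\infty(B_{1/2}).
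\]
Thus $\Delta(\psi v)=\lambda_0+\dv\lambda_1$ in $B_{1/2}$, with measures $\lambda_0,\lambda_1$ of total variation at most $C\delta$. The Newtonian kernel and its gradient are locally integrable. By Weyl's lemma there is therefore a classical harmonic function $h$ on $B_{1/2}$ with $\|\psi v-h\|_{L^1(B_{1/2})}\le C\delta$.

By \eqref{L1}, $\|h\|_{L^1(\partial B_\rho)}\le C$ for some $\rho\in I\cap(1/4,1/2)$. The Poisson formula gives $|h|+|\nabla h|\le C$ on $B_{1/8}$, with $C$ independent of $t$. Together with \eqref{flat}, this yields for $\theta<1/16$
\begin{equation}\label{approx}
\int_{B_{2\theta}}|v-h(0)|\,dm\le C(\theta^{d+1}+\delta).
\end{equation}

\emph{Step 4: low levels.} Let $(a,b)\subset[-t,t]$. Let $T$ increase linearly from $0$ to $1$ on $[a,b]$ and be constant on either side. Let $\Theta$ be the primitive of $T$ that vanishes at $h(0)$. Choose $\zeta\in C_0^\infty(B_{2\theta})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_\theta$, and $\theta|\nabla\zeta|+\theta^2|\Delta\zeta|\le C$. Test \eqref{veq} with $\zeta T(v)$, integrate by parts by \eqref{prod}, and use \eqref{approx}:
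\begin{align*}
\frac1{b-a}\int_{B_\theta\cap\{a<u<b\}}|\nabla u|^2\,dm
&\le-\int\nabla\Theta(v)\cdot\nabla\zeta\,dm+C\delta\\
&\le\int|v-h(0)|\,|\Delta\zeta|\,dm+C\theta^{-1}t\eps+C\delta\\
&\le C\theta^{d-1}+C\theta^{-2}\delta .
\end{align*}
Splitting an arbitrary interval at $\pm t$ and using \eqref{high2}, we get this bound for all $a<b$. If $\eta$ is small in terms of $\theta$, then $m(B_\theta)\ge|B_\theta|/2$ by \eqref{flat}. Hence
\[
\Phi(\theta)\le C\theta+C\theta^{-d}\big(t^{-\kappa}+t\eta^{1/2}\big).
\]
Choose $\theta$ small, then $t$ large, and finally $\eta$ small. Then $\Phi(\theta)\le1/2$.
\end{proof}

\begin{thm}\label{dini}
Let $0\le\psi\in BV_{loc}(\R^d)$ and let $x\in E$ satisfy \eqref{D}. Then $x$ is stochastically regular. More precisely, $\P_{m_r}$ converges weakly, as $r\to0$, to a distorted Brownian motion started at $x$ that satisfies \eqref{sde}.
\end{thm}
\begin{proof}
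If $\eps(\rho)$ is small, then \eqref{flat} gives $m(B_r)\ge c\,m(B_\rho)$ for $r\in[\rho/4,\rho]$, and hence $\eps(r)\le C\eps(\rho)$. For $d\ge3$ and small $r$, choose $\rho\in[2r,4r]$ with $\eps(\rho)^p\le C\int_{2r}^{4r}\eps(s)^p\,ds/s$. Then $\eps(r)^p$ obeys the same bound. In every dimension we conclude that $\eps(r)\to0$, that $m(B_{2r})\le Cm(B_r)$ for small $r$, and that $\eps_*$ is summable along geometric sequences of radii. By \eqref{easy}, which holds for all weights, $\W(x)<\infty$. In view of Proposition \ref{PW} it remains to verify {\bf(P)}.

Let $N,R$ be as in {\bf(P)} and $u\in\U(N,R)$. Fix $r_1\le R/4$ with $\eps\le\eta$ on $(0,r_1]$, and put $r_k:=\theta^{k-1}r_1$. Testing \eqref{source} with $\zeta^2u$, for a cut-off function $\zeta$, bounds $\int_{B_{R/2}}|\nabla u|^2\,dm$ independently of $u$. By \eqref{flux}, $\Phi(r_1)$ is then bounded independently of $u$. The numbers $r_k^2N(r_k)/m(B_{r_k})$ are summable, by doubling at $x$ and the monotonicity of $N$. So Lemma \ref{decay} gives $\Phi(r_k)\le a_k$ for a summable sequence $(a_k)$ that does not depend on $u$.

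We have $m(B_{r_{k+1}})\ge c\,m(B_{r_k})$ and $\eps(r_k)\to0$. Hence Lemma \ref{level} implies, for all $k$ beyond an index independent of $u$,
\[
|\hat u(r_{k+1})-\hat u(r_k)|\le Ca_k .
\]
Integrating Lemma \ref{level} over $0<s<2$ gives
\[
|(u)_r-\hat u(r_k)|\le C\big(a_k^{1/2}+\eps(r_k)\big),\qquad r_{k+1}\le r\le r_k .
\]
These two estimates prove {\bf(P)}.
\end{proof}

\begin{remark}
For every $s>d-1$ we have $|D\psi|(B_r(x))=O(r^s)$ for $\mathcal H^s$-a.e. $x$. So among the points with $\liminf_{r\to0}r^{-d}m(B_r(x))>0$, condition \eqref{D} fails only on a set of Hausdorff dimension at most $d-1$. In particular, for every weight it describes an explicit set of starting points of full $m$-measure. It is not a necessary condition. For instance, it fails on a flat reflecting boundary, where Theorem \ref{wiener} applies.
\end{remark}

\subsection{Optimality of the Dini condition}
A tube of relative width $\delta$ adds about $\delta^{d-2}$ to $\eps$, and it captures the process with probability about $\delta^{d-1}$. This accounts for the exponent $p$, as the following construction shows.

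\begin{thm}\label{sharp}
Let $d\ge3$ and let $\omega:(0,1]\to(0,1]$ be nondecreasing with $\int_0^1\omega(r)^p\,dr/r=\infty$. Then there is a bounded domain $G$ of finite perimeter, with $0\in\overline G$, such that $\psi=1_G$ satisfies $\eps(0,r)\le\omega(r)$ for $0<r<1$, and no distorted Brownian motion started at $0$ exists. In particular $0$ is not stochastically regular, although $\W(0)<\infty$.
\end{thm}
\begin{proof}
\emph{Step 1: the domain.} Write $r=|y|$ and let $\vartheta\in[0,\pi]$ be the angle between $y$ and $e_1$. Put $r_k:=256^{-k}$. For $k\ge1$ and a small constant $c_0=c_0(d)$ put
\[
\delta_k:=c_0\,\omega(r_k)^{1/(d-2)},\qquad\vartheta_k(r):=\delta_k(r_k/r)^{1/4}.
\]
Then $(\delta_k)$ is nonincreasing, $\sum_k\delta_k^{d-1}=\infty$, and $\vartheta_{k+1}\le\vartheta_k/4$. Let $a(r):=3\delta_k$ on $[r_k,81r_k]$ and $a(r):=\frac34\delta_k$ on $(81r_k,r_{k-1})$. Define a main region and tubes by
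\[
D:=\{0<r<1,\ \vartheta>a(r)\},\qquad H_k:=\{r_k\le r<1,\ \vartheta_k(r)<\vartheta<2\vartheta_k(r)\},
\]
and put $G:=D\cup\bigcup_kH_k$. The closures of the tubes are disjoint. Since $2\vartheta_k(r)<a(r)$ for $r\ge r_k$, the set $\overline{H_k}$ meets $\overline D$ only at $r=r_k$, where the tube opens into $D$. Away from the segment $L:=[0,1]e_1$, the domain $G$ is locally Lipschitz.

Let $r_k\le r<r_{k-1}$. The area of $\partial D\cap B_r$ is at most $C\delta_k^{d-2}r^{d-1}$. For $j\ge k$, the area of $\partial H_j\cap B_r$ is at most
\[
C\vartheta_j(r)^{d-2}r^{d-1}\le C4^{k-j}\delta_k^{d-2}r^{d-1}.
\]
Also $m(B_r)\ge|B_r|/2$. Thus $G$ has finite perimeter, and $\eps(0,r)\le Cc_0^{d-2}\omega(r_k)\le\omega(r)$. By \eqref{easy}, $\W(0)<\infty$.

\emph{Step 2: the probability of capture.} Let $\Sigma_k:=\{r=9r_k,\ \vartheta\ge3\delta_k\}$. Let $\sigma_k$ and $\tau$ be the hitting times of $\Sigma_k$ and of $\{r=1\}$. We claim that for $k\ge2$
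\begin{equation}\label{capture}
\P_y(\tau<\sigma_{k-1})\ge c\,\delta_k^{d-1}\qquad\text{for q.e. }y\in\Sigma_k .
\end{equation}
Let $U$ be the component of $E\setminus(\Sigma_{k-1}\cup\Sigma_{k+2})$ containing $\Sigma_k$. It consists of a shell of $\overline D$ and three tubes, and the process leaves it almost surely. Put
\[
F:=\overline{H_k}\cap\{r=1\},\qquad K:=\{3r_{k+1}\le r\le27r_k,\ \vartheta\ge\pi/2\}.
\]
Let $h$ and $g$ be the probabilities of hitting $F$ and $K$, respectively, before leaving $U$. They are the equilibrium potentials of these sets for the part of $\E$ on $U$. Denote the equilibrium measures by $\nu_F$ and $\nu_K$.

On $\{r_j<r<81r_j\}$ the region $D$ is a cone. By It\^o's formula, $|X|$ is a Bessel process there, and
\[
d\vartheta=|X|^{-1}dB+\tfrac{d-2}2|X|^{-2}\cot\vartheta\,dt+d\ell,
\]
where $\ell$ is nondecreasing and $B$ is a Brownian motion independent of the one driving $|X|$. The drift is nonnegative while $\vartheta\le\pi/2$. By scaling, the process started on $\Sigma_j$ reaches $\{\vartheta\ge\pi/2\}$ before $|X|$ leaves $(3r_j,27r_j)$ with probability at least $c=c(d)$. Hence $g\ge c$ q.e. on $\Sigma_k\cup\Sigma_{k+1}$. A path from $F$ must cross this set before leaving $U$, so $g\ge c$ q.e. on $F$ as well.

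A radial cut-off function shows that $\nu_K(K)\le Cr_k^{d-2}$. To bound $\nu_F(F)$ from below, put $b(r):=\vartheta_k(r)$ for $r\ge r_k$ and $b(r):=\delta_kr_k/r$ for $r\le r_k$. In each half-plane bounded by the axis consider the curves
\[
\vartheta=s\,b(r),\qquad9r_{k+2}\le r\le1,\qquad\text{with }1<s<2 .
\]
Because $256/81>3$ and $c_0$ is small, they run through $G$ from $\Sigma_{k+2}$ to $F$, with $\vartheta\le1$ and with bounded speed in the parameter $r$. In these coordinates the volume element is comparable to $(r\,b(r))^{d-1}dr\,ds\,d\xi$, where $\xi\in S^{d-2}$ labels the half-plane. Let $f$ be a smooth function with $f\ge1$ on $F$ and $f=0$ on $\Sigma_{k+2}$. Apply the Cauchy--Schwarz inequality on each curve and integrate over $s$ and $\xi$. Since $\frac34(d-1)>1$, we get
\[
\E(f,f)\ge c\Big(\int_{9r_{k+2}}^1(r\,b(r))^{1-d}\,dr\Big)^{-1}\ge c\,\delta_k^{d-1}r_k^{d-2}.
\]
The same lower bound therefore holds for the capacity $\nu_F(F)$. Now
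\[
\int h\,d\nu_K=\E(g,h)=\int g\,d\nu_F\ge c\,\delta_k^{d-1}r_k^{d-2},
\]
so $\sup_Kh\ge c\,\delta_k^{d-1}$. The function $h$ is harmonic in the classical sense on $\{2r_{k+1}<r<28r_k,\ \vartheta>\pi/4\}$. Harnack's inequality gives $\inf_Kh\ge c\,\delta_k^{d-1}$. By the strong Markov property, $h\ge g\inf_Kh\ge c\,\delta_k^{d-1}$ q.e. on $\Sigma_k$. This proves \eqref{capture}.

\emph{Step 3: conclusion.} Let $O_k:=(\overline D\cap\{r>9r_k\})\cup\bigcup_{j<k}\overline{H_j}$. This set is open in $E$ and its boundary in $E$ is $\Sigma_k$. Moreover $\Sigma_{k-1}\subset O_k$ and $\bigcup_kO_k=E\setminus L$. So a continuous path in $E$ that starts at $0$ must hit $\Sigma_k$ before it hits $\Sigma_{k-1}$, and it must hit some $\Sigma_k$ before it reaches any given point of $E\setminus L$.

Suppose that $\Q$ is a distorted Brownian motion started at $0$. Under $\Q$ the process avoids sets of zero capacity at positive times, and it is strong Markov at the strictly positive times $\sigma_k$. By \eqref{capture},
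\[
\Q(\sigma_{k-1}<\tau)\le(1-c\,\delta_k^{d-1})\,\Q(\sigma_k<\tau).
\]
Since $\sum_k\delta_k^{d-1}=\infty$, we get $\Q(\sigma_k<\tau)=0$ for every $k$. Hence $X_t\in L$ for all $t<\tau$, and $\tau>0$. This contradicts $Q_t\ll m$, because $m(L)=0$.
\end{proof}

\end{document}
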